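\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\calclayout
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title[Extrapolation to sparse bounds]{Optimal extrapolation from multilinear Muckenhoupt classes to sparse bounds, and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an estimate valid for all weights in one multilinear Muckenhoupt class $A_{\vec p,\vec r}$ implies domination by sparse forms with exponents arbitrarily close to $\vec r$. For each dependence on the weight we find the optimal size of the sparse constant, and we show that $\vec r$ itself cannot be reached. The main tool is a multilinear version of Neugebauer's theorem on inserting weights. We then characterize the tuples of function spaces to which one can extrapolate, with no relation assumed between the domain spaces and the target. The applications include two-weight estimates and vector-valued extrapolation under the multilinear UMD condition. The latter answers a question of Lorist and Nieraeth.
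\end{abstract}

\maketitle

\section{Introduction}

In its simplest form, the extrapolation theorem for multilinear Muckenhoupt classes reads as follows. Let $T$ be an operator in $m$ variables. Suppose that for one choice of $1\le p_1,\dots,p_m\le\infty$, some non-decreasing $\varphi$, and all $\vec w\in A_{\vec p}$,
\begin{equation}\label{eq:intro}
\|T(f_1,\dots,f_m)w\|_{L^p}\le\varphi([\vec w]_{A_{\vec p}})\prod_{j=1}^m\|f_jw_j\|_{L^{p_j}},
\end{equation}
where $\frac1p=\sum_j\frac1{p_j}$ and $w=\prod_jw_j$. Then the analogous estimates, and their extensions to sequences, hold for all exponents $1<q_1,\dots,q_m\le\infty$ that are not all infinite. For finite exponents this is due to Li, Martell and Ombrosi \cite{LMO}. The general case was proved by Li, Martell, Martikainen, Ombrosi and Vuorinen \cite{LMMOV} and, independently, by Nieraeth \cite{Ni19}. These papers also treat the limited range classes $A_{\vec p,\vec r}$ (see Section \ref{sec:main}).

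The case $m=1$ is the theorem of Rubio de Francia \cite{RdF}. Grafakos and Martell \cite{GM} extended it to tuples of individual Muckenhoupt weights, and the larger classes $A_{\vec p}$ were introduced in \cite{LOPTT}. Later work has concerned the spaces in the conclusion. Nieraeth \cite[Conjecture 6.5]{Ni23} proposed a version for function spaces $X_1,\dots,X_m$ whose target is the pointwise product $X_1\cdots X_m$. Cao \cite{Cao} has recently proved such a theorem for Banach function spaces.

In practice \eqref{eq:intro} is often derived from a sparse bound, which seems to carry much more information. For instance, it gives two-weight estimates, and it gives vector-valued estimates for the multilinear UMD tuples of Lorist and Nieraeth \cite{LN}. Our first goal is to show that \eqref{eq:intro} already contains the sparse bound, up to an arbitrarily small change of exponents. The general result, Theorem \ref{thm:main}, needs some notation, so we state here the case of the classes $A_{\vec p}$. We write $\av{f}{t,Q}=|Q|^{-1/t}\|f\|_{L^t(Q)}$. A family $\Sp$ of cubes is \emph{sparse} if there are disjoint sets $E_Q\subset Q$, $Q\in\Sp$, with $|E_Q|\ge|Q|/2$.

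\begin{Theorem}\label{thm:intro}
Let $m\ge1$ and let $T$ be an operator defined on $m$-tuples of functions in $L^\infty_c(\R^n)$. The following are equivalent.
\begin{enumerate}
\item[(a)] Estimate \eqref{eq:intro} holds for some $\vec p\in[1,\infty]^m$, some non-decreasing $\varphi$, and all $\vec w\in A_{\vec p}$.
\item[(b)] For every $t>1$ there is $C_t$ such that, for all $f_1,\dots,f_m,g\in L^\infty_c(\R^n)$,
\[
\int_{\R^n}|T(f_1,\dots,f_m)\,g|\,dx\le C_t\sup_{\Sp\ \mathrm{sparse}}\ \sum_{Q\in\Sp}|Q|\,\av{g}{t,Q}\prod_{j=1}^m\av{f_j}{t,Q}.
\]
\end{enumerate}
Moreover, if \eqref{eq:intro} holds with $p\ge1$, then one can take
\[
C_t=C\varphi\big(C(t')^{\kappa}\big),\qquad \kappa=m-\min\Big\{\frac1{p_1'},\dots,\frac1{p_m'},\frac1p\Big\}.
\]
\end{Theorem}

As is usual in extrapolation, the proof applies to arbitrary families of tuples of functions. In that setting the constant in Theorem \ref{thm:main} is optimal for every $\varphi$, and the end-point $t=1$ fails for every unbounded $\varphi$ (Section \ref{sec:sharp}). The key ingredient is Theorem \ref{thm:insert}, which inserts a multilinear Muckenhoupt weight above any tuple satisfying a power bump condition. For two functions, and without the sharp constant, this is a theorem of Neugebauer \cite{Ne}.

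Our second goal is to describe how far one can extrapolate. Theorem \ref{thm:spaces} gives a necessary and sufficient condition for \eqref{eq:intro} to imply an estimate $X_1\times\dots\times X_m\to X$. The spaces $X_j$ are arbitrary quasi-normed function spaces, and the only assumption on $X$ is that some power of it is a Banach function space. In Section \ref{sec:apps} we deduce two-weight estimates. We also prove vector-valued extrapolation under the multilinear UMD condition, which was left open in \cite[Section 1]{LN}. This last result contains the scalar and sequence-valued conclusions of \cite[Theorem 2.1]{LMMOV}.

We end with a comparison to the two closest papers. For $m=1$ and $1<p<\infty$, Laukkarinen and Lorist \cite[Section 1]{LL} observe that (a) implies (b), by testing on a product of two Coifman--Rochberg weights \cite{CR}. If $\|T\|_{L^p(v)\to L^p(v)}\le\phi([v]_{A_p})$, their argument gives the constant $\phi(C(t')^p)$, and Theorem \ref{thm:intro} lowers it to $\phi(C(t')^{\max\{1,p-1\}})$. For $m\ge2$ such weights lead to products of individual maximal functions, which multilinear sparse forms do not control. Next, part (ii) of Theorem \ref{thm:spaces} is \cite[Theorem 1.1]{Cao} in the case of Banach function spaces $X_j$ over $\R^n$, and we claim no novelty for that case. Cao's proof also uses an iteration algorithm, stopping times and convexity. We give a short proof which allows quasi-normed spaces and an extra variable, since the vector-valued application needs them.

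\section{Extrapolation to sparse bounds and to function spaces}\label{sec:main}

Cubes have sides parallel to the axes. A weight is a measurable function that is positive and finite a.e., and we agree that $0\cdot\infty=0$. Fix $m\ge1$ and put $N=m+1$. For $\vec t=(t_1,\dots,t_N)$ and $\vec u=(u_1,\dots,u_N)$ let
\[
M_{\vec t}\,\vec u(x)=\sup_{Q\ni x}\prod_{j=1}^N\av{u_j}{t_j,Q}.
\]
We write $M_t$ for the same operator with a single entry. By \cite[Remark 1.5]{CDO} (see also \cite[(2.1)]{LN}),
\begin{equation}\label{eq:sparse}
\|M_{\vec t}\,\vec u\|_{L^1}\approx\sup_{\Sp\ \mathrm{sparse}}\ \sum_{Q\in\Sp}|Q|\prod_{j=1}^N\av{u_j}{t_j,Q},
\end{equation}
uniformly for $t_j$ in compact subsets of $(0,\infty)$. We shall therefore state sparse bounds in terms of $M_{\vec t}$.

Let $\vec r=(r_1,\dots,r_N)$ with $0<r_1,\dots,r_m<\infty$ and $1\le r_N<\infty$, and put $s=r_N'$. Given $\vec p=(p_1,\dots,p_m)$, let $\frac1p=\sum_{j=1}^m\frac1{p_j}$. As in \cite{LMMOV}, $\vec r\preceq_\star\vec p$ means that $r_j\le p_j\le\infty$ for $j\le m$ and $p\le s$. If $r_j<p_j$ for $j\le m$ and $p<s$, we write $\vec r\prec\vec p$. Set
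\[
\frac1{\delta_j}=\frac1{r_j}-\frac1{p_j}\quad(j\le m),\qquad\frac1{\delta_N}=\frac1p-\frac1s,
\]
and
\begin{equation}\label{eq:kappa}
\gamma=\sum_{j=1}^N\frac1{\delta_j},\qquad\kappa=\gamma-\min_{1\le j\le N}\frac1{\delta_j}.
\end{equation}
For weights $\vec w=(w_1,\dots,w_m)$ let $w=\prod_{j=1}^mw_j$ and $w_N=w^{-1}$. Then $\vec w\in A_{\vec p,\vec r}$ if
\[
[\vec w]=[\vec w]_{A_{\vec p,\vec r}}=\sup_Q\prod_{j=1}^N\av{w_j^{-1}}{\delta_j,Q}<\infty.
\]
H\"older's inequality gives $[\vec w]\ge1$. The class $A_{\vec p}$ corresponds to $\vec r=(1,\dots,1)$. We always assume $\gamma>0$, since otherwise the class contains only weights comparable to constants.

Let $\F$ be a family of tuples $(f,f_1,\dots,f_m)$ of non-negative measurable functions. The hypothesis of the extrapolation theorem is that, for some non-decreasing $\varphi\colon[1,\infty)\to(0,\infty)$,
\begin{equation}\label{eq:H}
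\|fw\|_{L^p}\le\varphi([\vec w])\prod_{j=1}^m\|f_jw_j\|_{L^{p_j}}\qquad\text{for all }\vec w\in A_{\vec p,\vec r},\ (f,f_1,\dots,f_m)\in\F.
\end{equation}
To cover the quasi-Banach range we fix a number $\theta$ with
\[
0<\theta\le p,\qquad\theta<s.
\]
For $0\le\eps\le\frac12$ define $\vec t(\eps)=(t_1,\dots,t_N)$ by
\[
\frac1{t_j}=\frac1{r_j}-\frac\eps{\delta_j}\quad(j\le m),\qquad\frac1{t_N}=\frac1\theta-\frac1s-\frac\eps{\delta_N}.
\]
If $p\ge1$ one may take $\theta=1$, and then $\vec t(0)=\vec r$. The operator $M_{\vec t(\eps)}$ increases with $\eps$. Unless we say otherwise, constants $C,c$ depend only on $n,m,\vec p,\vec r,\theta$.

\begin{Theorem}\label{thm:main}
Let $\vec r\preceq_\star\vec p$ and suppose that $\F$ satisfies \eqref{eq:H}. Then for every $0<\eps\le\frac12$, every $(f,f_1,\dots,f_m)\in\F$ and every measurable $g\ge0$,
\begin{equation}\label{eq:main}
\|fg\|_{L^\theta}\le C\varphi(C\eps^{-\kappa})\,\|M_{\vec t(\eps)}(f_1,\dots,f_m,g)\|_{L^\theta}.
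\end{equation}
Conversely, let $\vec r\prec\vec p$ and suppose that for each $0<\eps\le\frac12$ the family $\F$ satisfies \eqref{eq:main} with some finite constant in place of $C\varphi(C\eps^{-\kappa})$. Then \eqref{eq:H} holds for some $\varphi$.
\end{Theorem}

For the second result let $(\Omega,\nu)$ be a $\sigma$-finite measure space and $\Sigma=\R^n\times\Omega$. The scalar case is that in which $\Omega$ is a point. Let $\F_\Omega$ consist of the tuples of measurable functions on $\Sigma$ whose sections at a.e.\ $\omega\in\Omega$ belong to $\F$. Averages and maximal operators act on the variable in $\R^n$ only.

By a \emph{function space} we mean a quasi-normed space $X$ of measurable functions which contains an a.e.\ positive function, and in which $|g|\le|f|$ and $f\in X$ imply $g\in X$ and $\|g\|_X\le\|f\|_X$. It is a \emph{Banach function space} if it is normed and has the Fatou property. The space $X^\theta$ is defined by $\|f\|_{X^\theta}=\||f|^{1/\theta}\|_X^\theta$. The product $X_1\cdots X_m$ has the quasi-norm $\inf\{\prod_j\|g_j\|_{X_j}:|f|\le\prod_j|g_j|\}$.

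Let $X_1,\dots,X_m,X$ be function spaces over $\Sigma$ such that $X^\theta$ is a Banach function space. This property persists when $\theta$ decreases, so the restrictions on $\theta$ exclude no space. Define $X_N$ and $B_\eps\in(0,\infty]$ by
\begin{equation}\label{eq:XN}
\|g\|_{X_N}=\sup_{\|f\|_X\le1}\|fg\|_{L^\theta(\Sigma)},\qquad B_\eps=\|M_{\vec t(\eps)}\|_{X_1\times\dots\times X_N\to L^\theta(\Sigma)}.
\end{equation}
For $\theta=1$ the space $X_N$ is the associate space $X'$.

\begin{Theorem}\label{thm:spaces}
Let $\vec r\preceq_\star\vec p$ and let the spaces be as above.
\begin{enumerate}
\item[(i)] If $\F$ satisfies \eqref{eq:H} and $0<\eps\le\frac12$, then on $\F_\Omega$
\[
\|f\|_X\le C\varphi(C\eps^{-\kappa})B_\eps\prod_{j=1}^m\|f_j\|_{X_j}.
\]
\item[(ii)] If $\F$ satisfies \eqref{eq:H}, $X=X_1\cdots X_m$ with equivalent quasi-norms, and $B_0<\infty$, then on $\F_\Omega$
\[
\|f\|_X\le C\varphi(CB_0)\prod_{j=1}^m\|f_j\|_{X_j}.
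\]
Here $C$ also depends on the constants of the equivalence and of the quasi-triangle inequalities.
\item[(iii)] If $\vec r\prec\vec p$ and $B_\eps=\infty$ for all $0<\eps\le\frac12$, then there is a family $\F$ which satisfies \eqref{eq:H} for some $\varphi$, and for which $\|f\|_X\lesssim\prod_j\|f_j\|_{X_j}$ fails on $\F_\Omega$.
\end{enumerate}
\end{Theorem}

Thus, when $\vec r\prec\vec p$, one can extrapolate to $X_1\times\dots\times X_m\to X$ if and only if $B_\eps<\infty$ for some $\eps>0$. If $X$ is the product of the $X_j$, this is equivalent to $B_0<\infty$. Cao's theorem is (ii) with $\theta=\frac1m$, $\Omega$ a point, and each $X_j$ a Banach function space.

\begin{Remark}
For general targets $B_0<\infty$ is not enough. Take $m=\theta=1$, $\vec r=(1,1)$, $v(x)=(1+|x|)^{-2n}$, $X=L^1(v\,dx)$, and $\|f\|_{X_1}=\|M_{\vec r}(f,v)\|_{L^1}$. Then $B_0=1$. But $X_1$ contains all compactly supported functions in $L\log L$, so $B_\eps=\infty$ for every $\eps>0$ when $1<p<\infty$.
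\end{Remark}

\subsection{Inserting multilinear weights}

The following result is the main tool in the proof of Theorem \ref{thm:main}.

\begin{Theorem}\label{thm:insert}
Let $0<\delta_1,\dots,\delta_N\le\infty$, not all infinite, and define $\gamma,\kappa$ by \eqref{eq:kappa}. Let $0<\eps\le\frac12$ and $\tau_j=\delta_j/(1-\eps)$. Let $h_1,\dots,h_N\ge0$ be measurable, none of them zero a.e., and suppose that
\[
\sup_Q\prod_{j=1}^N\av{h_j}{\tau_j,Q}\le1.
\]
Then there are weights $z_1,\dots,z_N$ such that
\[
z_j\ge h_j,\qquad\prod_{j=1}^Nz_j=1,\qquad\sup_Q\prod_{j=1}^N\av{z_j}{\delta_j,Q}\le C\eps^{-\kappa},
\]
where $C$ depends only on $n$, $N$ and the $\delta_j$.
\end{Theorem}

We pass from large scales to small ones, keeping the product of the $z_j$ equal to $1$. A component is raised only when an average of $h_j$ forces it, and the others are lowered to compensate. This is a discrete reflection in a moving simplex, as in Moreau's sweeping process \cite{Mo}.

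\begin{proof}
\textbf{Step 1:} \emph{A projection.} Let $H=\{\zeta\in\R^N:\sum_j\zeta_j=0\}$, with the $\ell^1$ norm $|\cdot|_1$. Given $\alpha\in[-\infty,\infty)^N$ with $\sum_j\alpha_j\le0$ and $\zeta\in\R^N$ with $\sum_j\zeta_j\ge0$, set
\[
\Pi_\alpha\zeta=\big(\max\{\zeta_j-\mu,\alpha_j\}\big)_{j=1}^N,
\]
where $\mu\ge0$ is the least number for which this vector lies in $H$. Such a $\mu$ exists, because the sum of the components is continuous in $\mu$, non-negative at $\mu=0$, and non-positive for large $\mu$. The map $\Pi$ is Borel, and
\begin{equation}\label{eq:Pi1}
\alpha_j\le(\Pi_\alpha\zeta)_j\le\max\{\zeta_j,\alpha_j\}.
\end{equation}
If $\alpha,\tilde\alpha$ are finite and $\zeta,\tilde\zeta\in H$, then
\begin{equation}\label{eq:Pi2}
|\Pi_\alpha\zeta-\Pi_{\tilde\alpha}\tilde\zeta|_1\le|\zeta-\tilde\zeta|_1+2|\alpha-\tilde\alpha|_1.
\end{equation}
Indeed, by symmetry we may assume $\mu\ge\tilde\mu$. The $j$-th component of $\Pi_\alpha\zeta-\Pi_{\tilde\alpha}\tilde\zeta$ is then at most $(\zeta_j-\tilde\zeta_j)_++|\alpha_j-\tilde\alpha_j|$. It remains to use that $|\xi|_1=2\sum_j(\xi_j)_+$ for $\xi\in H$.

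\medskip\noindent\textbf{Step 2:} \emph{Regularized averages.} Let $Q(x,\rho)$ be the cube with center $x$ and side $\rho$. For $k\in\Z$ put
\[
a_j^k(x)=\sup_{\rho\ge2^{-k}}(2^k\rho)^{-n\gamma}\av{h_j}{\tau_j,Q(x,\rho)}>0.
\]
If $\rho_1,\dots,\rho_N\ge2^{-k}$ and $\rho$ is the largest of them, then
\[
\prod_j\av{h_j}{\tau_j,Q(x,\rho_j)}\le\prod_j(2^k\rho)^{n/\tau_j}\av{h_j}{\tau_j,Q(x,\rho)}\le(2^k\rho)^{n\gamma}\le\prod_j(2^k\rho_j)^{n\gamma}.
\]
Hence
\begin{equation}\label{eq:a1}
\prod_{j=1}^Na_j^k(x)\le1,
\end{equation}
and in particular each $a_j^k(x)$ is finite. If $d=|x-y|_\infty$, then $Q(y,\rho)\subset Q(x,\rho+2d)$, and so $a_j^k(y)\le(1+2^{k+1}d)^{2n\gamma}a_j^k(x)$. Therefore
\begin{equation}\label{eq:a2}
|\log a_j^k(x)-\log a_j^k(y)|\le4n\gamma\,2^k|x-y|_\infty.
\end{equation}

\medskip\noindent\textbf{Step 3:} \emph{Descending through the scales.} Let $\alpha_j^k=\log(\eps^{1/\delta_j}a_j^k)$. By \eqref{eq:a1}, $\sum_j\alpha_j^k\le0$. We claim that there are functions $\zeta^k\colon\R^n\to H$, $k\in\Z$, with
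\begin{equation}\label{eq:zeta}
\alpha_j^k\le\zeta_j^k\le\max\{\zeta_j^{k-1},\alpha_j^k\},\qquad|\zeta^k(x)-\zeta^k(y)|_1\le C2^k|x-y|_\infty.
\end{equation}
Fix $k_0$, put $\zeta^{k_0}=0$, and define $\zeta^k(x)=\Pi_{\alpha^k(x)}\zeta^{k-1}(x)$ for $k>k_0$. The first property follows from \eqref{eq:Pi1}. The second follows from \eqref{eq:Pi2} and \eqref{eq:a2} by summing a geometric series, with $C$ independent of $k_0$. The point $\zeta^k(x)$ lies in the compact simplex $\{\zeta\in H:\zeta_j\ge\alpha_j^k(x)\text{ for all }j\}$. We may thus let $k_0\to-\infty$ along a subsequence, by the Arzel\`a--Ascoli theorem and a diagonal argument. This proves the claim.

Let $Q$ be a cube with center $x_Q$ and side in $(2^{-k-1},2^{-k}]$, and put $Q^*=Q(x_Q,2^{-k+1})$. Let $x\in Q$ and $l\ge k$. Separating the sides $\rho\ge2^{-k}$ from the smaller ones gives $a_j^l(x)\le\max\{a_j^k(x),M_{\tau_j}(h_j\one_{Q^*})(x)\}$. By \eqref{eq:zeta} and induction on $l$,
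\begin{equation}\label{eq:zeta2}
e^{\zeta_j^l(x)}\le\max\big\{e^{\zeta_j^k(x)},\ \eps^{1/\delta_j}M_{\tau_j}(h_j\one_{Q^*})(x)\big\}.
\end{equation}
Since $\delta_j/\tau_j=1-\eps$, Kolmogorov's inequality yields
\begin{equation}\label{eq:kolm}
\eps^{1/\delta_j}\av{M_{\tau_j}(h_j\one_{Q^*})}{\delta_j,Q}\le C\av{h_j}{\tau_j,Q^*}\le Ca_j^k(x_Q).
\end{equation}
This is trivially true also when $\delta_j=\infty$.

\medskip\noindent\textbf{Step 4:} \emph{The weights.} By \eqref{eq:zeta2} and \eqref{eq:kolm}, for a.e.\ $x$ the sequences $(\zeta_j^l(x))_{l\ge0}$ are bounded above. As their sum over $j$ is zero, they are bounded. Hence $\xi_j=\limsup_{l\to\infty}\zeta_j^l$ is finite a.e., and $\sum_j\xi_j\ge0$. By Lebesgue differentiation, $\prod_jh_j\le1$ a.e. So we can define
\[
(\log z_1,\dots,\log z_N)=\Pi_{(\log h_1,\dots,\log h_N)}\,\xi.
\]
Then $\prod_jz_j=1$ and $h_j\le z_j\le\max\{e^{\xi_j},h_j\}$.

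Take $Q$ and $k$ as in Step 3, and write $a_j=a_j^k(x_Q)$ and $b_j=e^{\zeta_j^k(x_Q)}$. By \eqref{eq:zeta}, $e^{\zeta_j^k}\le Cb_j$ on $Q$. Also $\av{h_j}{\delta_j,Q}\le Ca_j$. Together with \eqref{eq:zeta2} and \eqref{eq:kolm}, these give
\[
\av{z_j}{\delta_j,Q}\le C\max\{a_j,b_j\}.
\]
Now $a_j\le\eps^{-1/\delta_j}b_j$ for every $j$. Since $\prod_ja_j\le1=\prod_jb_j$, there is an index $i$ with $a_i\le b_i$. Consequently
\[
\prod_{j=1}^N\av{z_j}{\delta_j,Q}\le C\prod_{j\ne i}\eps^{-1/\delta_j}\le C\eps^{-\kappa}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first reduce to $\theta=1$. Raise all functions and weights to the power $\theta$, and divide $s$ and the $p_j,r_j$, $j\le m$, by $\theta$. This divides every $\delta_j$ and $t_j$ by $\theta$, multiplies $\kappa$ by $\theta$, and turns $[\vec w]$ into $[\vec w]^\theta$. Thus \eqref{eq:H} holds for the new family with the function $K\mapsto\varphi(K^{1/\theta})^\theta$. The spaces $X_j,X$ become $X_j^\theta,X^\theta$, and $B_\eps$ becomes $B_\eps^\theta$. All our statements are invariant under this change.

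\emph{In all proofs we therefore take $\theta=1$.} Then $p\ge1$, and we put $p_N=p'$, so that
\begin{equation}\label{eq:exponents}
\sum_{j=1}^N\frac1{p_j}=1,\qquad\frac1{r_j}-\frac1{p_j}=\frac1{\delta_j},\qquad\frac1{t_j}-\frac1{p_j}=\frac{1-\eps}{\delta_j}\qquad(1\le j\le N).
\end{equation}
Note also that $r_j\le t_j\le2r_j$.

We shall use two standard facts. First, there are $3^n$ dyadic grids such that each cube $Q$ lies in a cube $Q'$ of one of them with $|Q'|\le6^n|Q|$. Second, given a dyadic cube $Q_0$ and $u_j\in L^{t_j}(Q_0)$, one has the following \emph{principal cubes}. The cube $Q_0$ is principal. The successors of a principal cube $P$ are the maximal dyadic $R\subset P$ such that $\av{u_j}{t_j,R}^{t_j}>2N\av{u_j}{t_j,P}^{t_j}$ for some $j$, and they are principal too. They cover at most half of $P$. If $\pi(Q)$ is the smallest principal cube containing a dyadic $Q\subset Q_0$, then
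\begin{equation}\label{eq:principal}
\av{u_j}{t_j,Q}\le C\av{u_j}{t_j,\pi(Q)},\qquad\sum_{P\text{ principal}}|P|\prod_{j=1}^N\av{u_j}{t_j,P}\le2\int_{Q_0}M_{\vec t}\,\vec u\,dx.
\end{equation}

\begin{Lemma}\label{lem:V}
Let $0\le\eps\le\frac12$, $\vec t=\vec t(\eps)$ and $\tau_j=\delta_j/(1-\eps)$. Let $u_1,\dots,u_N\ge0$, none of them zero a.e., satisfy $M_{\vec t}\,\vec u\in L^1$. Then there is a weight $V$ with
\[
\|V\|_{L^1}\le C\|M_{\vec t}\,\vec u\|_{L^1},\qquad\sup_Q\prod_{j=1}^N\av{u_jV^{-1/p_j}}{\tau_j,Q}\le1.
\]
If the $u_j$ depend measurably on a parameter $\omega$, so does $V$.
\end{Lemma}

\begin{proof}
The assumptions imply $u_j\in L^{t_j}_{\mathrm{loc}}$ and $M_{\vec t}\,\vec u>0$. Write $a_j(Q)=\av{u_j}{t_j,Q}$ and $A(Q)=\prod_ja_j(Q)$. For each of the $3^n$ grids $\D$ let
\[
V_j^\D=u_j^{t_j}\sup_{Q\in\D,\ A(Q)>0}\frac{A(Q)}{a_j(Q)^{t_j}}\one_Q,\qquad\text{and put}\qquad V_0=M_{\vec t}\,\vec u+\sum_\D\sum_{j=1}^NV_j^\D.
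\]
We take $V=6^{n\gamma}V_0$. The claim about measurability is clear from these formulas.

Let $Q\in\D$ with $A(Q)>0$. Since $1-t_j/p_j=t_j/\tau_j$, on $Q$ we have
\[
u_jV_0^{-1/p_j}\le u_j^{t_j/\tau_j}a_j(Q)^{t_j/p_j}A(Q)^{-1/p_j}.
\]
Hence $\av{u_jV_0^{-1/p_j}}{\tau_j,Q}\le a_j(Q)A(Q)^{-1/p_j}$, and the product of these $N$ numbers is at most $1$. If $A(Q)=0$, one of the factors vanishes. Passing to arbitrary cubes costs at most $6^{n\gamma}$. Replacing $V_0$ by $V$ removes this factor, because $\sum_j1/p_j=1$.

It remains to bound $\|V_j^\D\|_{L^1}$. By monotone convergence we may restrict the supremum to cubes of bounded size, and then to the subcubes of one cube $Q_0\in\D$. By \eqref{eq:principal} it suffices to show that, for each principal cube $P$ with $A(P)>0$,
\[
\int_Pu_j^{t_j}\sup_{\pi(Q)=P,\ A(Q)>0}a_j(Q)^{1-t_j}\one_Q\,dx\le Ca_j(P)|P|.
\]
If $t_j\le1$, this follows from $a_j(Q)\le Ca_j(P)$. If $t_j>1$, let $d\mu=u_j^{t_j}dx$, and let $G$ be the supremum of $\frac{|Q|}{\mu(Q)}\one_Q$ over the dyadic $Q\subset P$ with $\mu(Q)>0$. Taking maximal cubes shows that $\mu(\{G>\lambda\})\le|P|/\lambda$. By Kolmogorov's inequality, the integral above is at most
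\[
\int_PG^{1/t_j'}\,d\mu\le t_j\,\mu(P)^{1/t_j}|P|^{1/t_j'}=t_j\,a_j(P)|P|.\qedhere
\]
\end{proof}

For the converse we recall a case of \cite[Proposition 2.14]{Ni19}. Suppose that $0<t_j<q_j\le\infty$, $\sum_{j=1}^N\frac1{q_j}=1$, $\frac1{\tau_j}=\frac1{t_j}-\frac1{q_j}$ and $\prod_{j=1}^Nv_j=1$. Then
\begin{equation}\label{eq:Ni}
\|M_{\vec t}\,\vec u\|_{L^1}\le C_{n,\vec t,\vec q}\Big(\sup_Q\prod_{j=1}^N\av{v_j^{-1}}{\tau_j,Q}\Big)^{\max_j\tau_j/t_j}\prod_{j=1}^N\|u_jv_j\|_{L^{q_j}}.
\end{equation}
The next lemma is the well-known openness of the classes.

\begin{Lemma}\label{lem:open}
Let $\vec r\prec\vec p$ and $K\ge1$. There are $\eps_K\in(0,\frac12]$ and $C_K<\infty$ such that
\[
\|M_{\vec t(\eps)}\vec u\|_{L^1}\le C_K\prod_{j=1}^N\|u_jw_j\|_{L^{p_j}}\qquad\text{whenever }0\le\eps\le\eps_K\text{ and }[\vec w]\le K.
\]
\end{Lemma}

\begin{proof}
Since $w_j=\prod_{i\ne j}w_i^{-1}$, H\"older's inequality shows that $w_j^{-\delta_j}$ lies in the classical class $A_{\gamma\delta_j}$, with constant at most $K^{\delta_j}$. The reverse H\"older inequality gives $\eps_K$ such that $\av{w_j^{-1}}{\delta_j/(1-\eps_K),Q}\le C_K\av{w_j^{-1}}{\delta_j,Q}$ for all $j$ and $Q$. Apply \eqref{eq:Ni} with $\vec t=\vec t(\eps_K)$, and use monotonicity in $\eps$.
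\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $f_N=g$ and $\vec t=\vec t(\eps)$. If some $f_j$ vanishes a.e., then $fg=0$ a.e. So we may assume that none does, and that $M_{\vec t}(f_1,\dots,f_N)\in L^1$. Let $V$ be given by Lemma \ref{lem:V} for $u_j=f_j$. Apply Theorem \ref{thm:insert} to $h_j=f_jV^{-1/p_j}$ and put $w_j=1/z_j$. Then
\[
\prod_{j=1}^Nw_j=1,\qquad[\vec w]\le C\eps^{-\kappa},\qquad f_jw_j\le V^{1/p_j}.
\]
By H\"older's inequality and \eqref{eq:H},
\[
\int fg\,dx\le\|fw\|_{L^p}\|f_Nw_N\|_{L^{p_N}}\le\varphi(C\eps^{-\kappa})\prod_{j=1}^N\|f_jw_j\|_{L^{p_j}}\le\varphi(C\eps^{-\kappa})\|V\|_{L^1}.
\]
This proves \eqref{eq:main}.

For the converse, let $[\vec w]\le K$ with $K$ an integer. Use the assumed bound with $\eps=\eps_K$, apply Lemma \ref{lem:open}, and take the supremum over $g$ with $\|gw_N\|_{L^{p_N}}\le1$. This gives \eqref{eq:H} with a constant depending on $\vec w$ only through $K$.
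\end{proof}

\subsection{Proof of Theorem \ref{thm:spaces}}

As before $\theta=1$, so $X_N=X'$ and $\|f\|_X=\sup\{\int_\Sigma|fg|:\|g\|_{X'}\le1\}$.

\medskip\noindent\textbf{Proof of (i).} Apply \eqref{eq:main} for a.e.\ $\omega$, integrate over $\Omega$, and take the supremum over $g$.

\medskip\noindent\textbf{Proof of (ii).} Lozanovski\u\i's theorem states that $X\cdot X'=L^1(\Sigma)$ isometrically \cite{Lo,Sc}. Hence $X_1\cdots X_N=L^1(\Sigma)$ with equivalent quasi-norms. Let $c_0\ge1$ be such that $\|\max\{a,b\}\|_{X_j}\le c_0$ for all $a,b\ge0$ in the unit ball of $X_j$, and all $j$.

Let $f_1,\dots,f_N\ge0$ lie in the unit balls of $X_1,\dots,X_N$. We shall find weights $z_j$ on $\Sigma$ with $\prod_jz_j=1$ and
\begin{equation}\label{eq:z}
\sup_Q\prod_{j=1}^N\av{z_j(\cdot,\omega)}{\delta_j,Q}\le K\ \text{ for a.e.\ }\omega,\qquad\|f_j/z_j\|_{L^{p_j}(\Sigma)}\le C_0^{1/p_j},
\end{equation}
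where $K=CB_0$ and $C_0\le C$. This suffices. Indeed, we then apply \eqref{eq:H} with $w_j=z_j(\cdot,\omega)^{-1}$ and use H\"older's inequality in $x$ and in $\omega$, to get $\int_\Sigma ff_N\le C_0\varphi(K)$. Homogeneity and duality give (ii). At the cost of a constant we may assume that each $f_j$ is positive a.e.: replace it by $c_0^{-1}\max\{f_j,e_j\}$, with $e_j>0$ in the unit ball of $X_j$.

We define tuples $\vec u^{\,k}$ with $u_j^k\ge f_j$ and $\|u_j^k\|_{X_j}\le c_0$, starting from $u_j^0=f_j$. Given $\vec u^{\,k}$, apply Lemma \ref{lem:V} with $\eps=0$ for a.e.\ $\omega$. This gives $V^k$ with $\|V^k\|_{L^1(\Sigma)}\le CB_0$. So, for a suitable $K=CB_0$ independent of $k$, we have $V^k\le K\prod_jg_j$ with $g_j\ge0$ and $\|g_j\|_{X_j}\le1$. Put $u_j^{k+1}=\max\{f_j,g_j\}$.

The products $U^k=\prod_ju_j^k$ satisfy $\|U^k\|_{L^1(\Sigma)}\le C_0$ and $V^k\le KU^{k+1}$. It follows that the weights
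\[
z_j^k=u_j^k\,(U^{k+1})^{-1/p_j}
\]
satisfy \eqref{eq:z}. Their product is $U^k/U^{k+1}$ instead of $1$. These quotients telescope, so we can correct this by averaging, as in the Markov--Kakutani theorem.

Let $\mathcal H=L^2(\Sigma,U^0\,dx\,d\nu)$. We have $0\le\log(u_j^k/f_j)\le\log(U^k/U^0)$, and $\log^2y\le y$ for $y\ge1$. Hence the functions $\log(U^k/U^0)$ and
\[
\phi_j^k=\log\frac{u_j^k}{f_j}-\frac1{p_j}\log\frac{U^{k+1}}{U^0}
\]
are bounded in $\mathcal H$. Let $\mathcal C$ be the set of $\phi\in\mathcal H^N$ for which the weights $z_j=f_j(U^0)^{-1/p_j}e^{\phi_j}$ satisfy \eqref{eq:z}. It contains every $\phi^k$. It is convex by H\"older's inequality and closed by Fatou's lemma, so it is weakly closed. The means $\frac1L\sum_{k=0}^{L-1}\phi^k$ form a bounded sequence in $\mathcal C$. The sum of their components is $-\frac1L\log(U^L/U^0)$, which tends to $0$ in $\mathcal H$. A weak cluster point $\phi$ therefore lies in $\mathcal C$ and has $\sum_j\phi_j=0$. The corresponding weights satisfy \eqref{eq:z} and $\prod_jz_j=1$.

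\medskip\noindent\textbf{Proof of (iii).} Fix an integer $k\ge2$ and let $\vec t=\vec t(1/k)$. There are $u_j\ge0$ with $\|u_j\|_{X_j}\le1$ and $\|M_{\vec t}\,\vec u\|_{L^1(\Sigma)}>k$. By monotone convergence, this inequality survives the following truncation for some large $L=L_k$. Replace $u_j$ by $\min\{u_j,L\}$. Restrict the supremum to a finite family of cubes. For each $\omega$, keep only those cubes with $\av{u_j(\cdot,\omega)}{r_j,Q}\ge1/L$ for all $j$.

Choose disjoint measurable sets $E_Q\subset Q\times\Omega$ on which the truncated supremum is attained at $Q$, and which cover the set where it is positive. Let $\lambda_Q(\omega)$ be the measure of the section of $E_Q$ at $\omega$. Summing over the cubes that were kept, define
\[
f=\sum_Q\frac{\lambda_Q}{|Q|}\Big(\prod_{j=1}^m\av{u_j}{t_j,Q}\Big)\Big(\frac{u_N}{\av{u_N}{t_N,Q}}\Big)^{t_N-1}\one_Q.
\]
Then $\int_\Sigma fu_N$ is the norm of the truncated maximal function. Hence $\|f\|_X>k$.

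On the other hand, fix $\omega$ and $g\ge0$ on $\R^n$. H\"older's inequality on each $Q$ gives
\[
\int_{\R^n}fg\,dx\le\|M_{\vec t(1/k)}(u_1,\dots,u_m,g)\|_{L^1(\R^n)}.
\]
On the cubes that were kept we have $u_j\le L^2\av{u_j}{r_j,Q}$. Since $r_N\ge1$, we also get
\[
\int_{\R^n}fg\,dx\le L_k^{C}\,\|M_{\vec t(0)}(u_1,\dots,u_m,g)\|_{L^1(\R^n)}.
\]
Let $\F$ consist of the sections of the tuples $(f,u_1,\dots,u_m)$, for all $\omega$ and all $k\ge2$. Suppose that $[\vec w]\le K$. Use the first bound if $1/k\le\eps_K$, and the second for the finitely many other $k$. Lemma \ref{lem:open} and duality then give \eqref{eq:H} with a constant depending on $\vec w$ only through $K$. But $\F_\Omega$ contains tuples with $\|u_j\|_{X_j}\le1$ and $\|f\|_X$ arbitrarily large.\qed

\section{Sparse, two-weight and vector-valued estimates}\label{sec:apps}

We begin with the result stated in the introduction.

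\begin{proof}[Proof of Theorem \ref{thm:intro}]
Take $\vec r=(1,\dots,1)$, $\theta=1$, and the family of tuples $(|T(f_1,\dots,f_m)|,|f_1|,\dots,|f_m|)$. Assume (a). If $p<1$, the extrapolation theorem recalled after \eqref{eq:intro} lets us pass to exponents with $p\ge1$. Then $\gamma=m$, $\delta_j=p_j'$ for $j\le m$, and $\delta_N=p$. For $\eps=\min\{\frac12,\frac1{t'}\}$ all the $t_j$ are at most $t$. So \eqref{eq:main} and \eqref{eq:sparse} give (b) with the stated constant.

If (b) holds, it extends to all measurable $g$ by monotone convergence. The converse part of Theorem \ref{thm:main} with $\vec p=(N,\dots,N)$ gives (a).
\end{proof}

In the limited range case, \eqref{eq:main} applies in the same way to any operator satisfying \eqref{eq:H}, however that estimate was obtained. Our next application extends Neugebauer's two-weight theorem to such operators, in the whole range $0<p\le\infty$.

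\begin{Corollary}
Let $\vec r\preceq_\star\vec p$ and let $\F$ satisfy \eqref{eq:H}. Let $0<\eps\le\frac12$, and let $v,v_1,\dots,v_m$ be any weights with
\[
B=\sup_Q\ \av{v}{\delta_N/(1-\eps),Q}\prod_{j=1}^m\av{v_j^{-1}}{\delta_j/(1-\eps),Q}<\infty.
\]
Then $\|fv\|_{L^p}\le B\,\varphi(C\eps^{-\kappa})\prod_{j=1}^m\|f_jv_j\|_{L^{p_j}}$ on $\F$.
\end{Corollary}

\begin{proof}
Apply Theorem \ref{thm:insert} to $h_j=v_j^{-1}$ for $j\le m$ and $h_N=v/B$. The weights $w_j=1/z_j$ satisfy $w_j\le v_j$ for $j\le m$, $w\ge v/B$, and $[\vec w]\le C\eps^{-\kappa}$.
\end{proof}

We turn to vector-valued estimates. Choose $\theta$ by $\frac1\theta=\sum_{j=1}^m\frac1{r_j}$. Then $\theta\le p$, and $\theta<s$ because $\gamma>0$. Write $\vec\rho=\vec t(0)$. Let $Y_1,\dots,Y_m$ be function spaces over $\Omega$, let $Y=Y_1\cdots Y_m$, and define $Y_N$ from $Y$ as in \eqref{eq:XN}. Assume that $Y_j^{\rho_j}$ is a Banach function space for each $1\le j\le N$. Then $Y^\theta$ is a Calder\'on product of Banach function spaces, so it is one as well \cite{Sc}.

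The multilinear UMD condition of Lorist and Nieraeth \cite{LN} is the boundedness of the lattice maximal operator. We use it in the form
\begin{equation}\label{eq:UMD}
M_{\vec\rho}\colon L^{a_1}(\R^n;Y_1)\times\dots\times L^{a_N}(\R^n;Y_N)\to L^\theta(\R^n\times\Omega)
\end{equation}
for some exponents with $\sum_{j=1}^N\frac1{a_j}=\frac1\theta$. These are mixed-norm spaces, and no order continuity is required.

\begin{Corollary}\label{cor:UMD}
Let $\vec r\preceq_\star\vec p$, let $\F$ satisfy \eqref{eq:H}, and assume \eqref{eq:UMD}. For every $\vec q$ with $\vec r\prec\vec q$ there is a non-decreasing $\widetilde\varphi$ such that, for all $\vec v\in A_{\vec q,\vec r}$ and all tuples in $\F_\Omega$,
\[
\|fv\|_{L^q(\R^n;Y)}\le\widetilde\varphi([\vec v]_{A_{\vec q,\vec r}})\prod_{j=1}^m\|f_jv_j\|_{L^{q_j}(\R^n;Y_j)},
\]
where $\frac1q=\sum_{j=1}^m\frac1{q_j}$ and $v=\prod_{j=1}^mv_j$.
\end{Corollary}

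If $Y_j=\ell^{a_j}$ with $\vec r\prec(a_1,\dots,a_m)$, then \eqref{eq:UMD} follows from H\"older's inequality, Fubini's theorem and the scalar maximal theorem. This special case is the vector-valued conclusion of \cite[Theorem 2.1]{LMMOV}.

\begin{proof}
Rescale to $\theta=1$, so that $\vec\rho=\vec r$ and $q>1$. Let $X_j$ and $X$ be the weighted mixed-norm spaces in the statement. For Banach function spaces, associate spaces and Calder\'on products of mixed-norm spaces are computed separately in each variable \cite{Bu}. Applied to the spaces $X_j^{r_j}$, this gives $X=X_1\cdots X_m$. It also gives $\|g\|_{X'}=\|gv^{-1}\|_{L^{q'}(\R^n;Y_N)}$. We claim that
\begin{equation}\label{eq:lattice}
\|M_{\vec r}(F_1,\dots,F_N)\|_{L^1(\Sigma)}\lesssim\big\|M_{\vec r}(\|F_1\|_{Y_1},\dots,\|F_N\|_{Y_N})\big\|_{L^1(\R^n)}.
\end{equation}
By \eqref{eq:Ni}, this bounds $B_0$ by a constant times a power of $[\vec v]_{A_{\vec q,\vec r}}$. Theorem \ref{thm:spaces}(ii) then finishes the proof.

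Estimate \eqref{eq:lattice} goes back to \cite{HL,LN}, and we include its short proof. It suffices to treat the supremum over the dyadic subcubes of one cube $Q_0$. Take the principal cubes for $u_j=\|F_j\|_{Y_j}$. For a principal cube $P$, let $G_j^P$ equal $\av{F_j}{r_j,R}$ on each successor $R$ of $P$, equal $|F_j|$ on the rest of $P$, and vanish off $P$. If $\pi(Q)=P$, then $\av{F_j}{r_j,Q}=\av{G_j^P}{r_j,Q}$.

We have $\|G_j^P\|_{Y_j}\le C\av{u_j}{r_j,P}\one_P$ a.e. On a successor $R$, this follows from Minkowski's inequality in $Y_j^{r_j}$ and the maximality of $R$. Elsewhere it follows from Lebesgue differentiation. By \eqref{eq:UMD}, the cubes with $\pi(Q)=P$ therefore contribute at most a constant times $|P|\prod_j\av{u_j}{r_j,P}$ to the left-hand side of \eqref{eq:lattice}. Sum over $P$ and use \eqref{eq:principal}.
\end{proof}

\section{Sharpness and failure at the end-point}\label{sec:sharp}

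We now show that the constant in \eqref{eq:main} cannot be improved, apart from the value of $C$.

\begin{Theorem}\label{thm:sharp}
Let $\vec r\preceq_\star\vec p$. There is $c>0$ with the following property. For every non-decreasing $\varphi\colon[1,\infty)\to(0,\infty)$ and every $0<\eps\le\frac12$ with $c\eps^{-\kappa}\ge1$, there are non-negative $f,f_1,\dots,f_m,g\in L^\infty_c$ such that $(f,f_1,\dots,f_m)$ satisfies \eqref{eq:H} and
\[
\|fg\|_{L^\theta}\ge c\,\varphi(c\eps^{-\kappa})\,\|M_{\vec t(\eps)}(f_1,\dots,f_m,g)\|_{L^\theta}>0.
\]
\end{Theorem}

\begin{proof}
Again $\theta=1$. Choose $i$ with $\sum_{j\ne i}1/\delta_j=\kappa$. Let $Q_l=[0,2^{-l})^n$. For a large integer $k$, to be fixed below, put
\[
E_i=[2,3)^n,\qquad E_j=Q_k\quad(j\ne i),\qquad e_j=|E_j|^{-1/t_j}\one_{E_j}.
\]

\noindent\textbf{Step 1:} \emph{If $[\vec w]\le K$, then}
\begin{equation}\label{eq:decay}
\prod_{j=1}^N\|w_j^{-1}\|_{L^{\delta_j}(E_j)}\le3^{n\gamma}K\exp\big(-\kappa k(2^\gamma K)^{-1/\kappa}\big).
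\end{equation}
Put $\Psi(F)=\prod_{j\ne i}\|w_j^{-1}\|_{L^{\delta_j}(F)}$. By H\"older's inequality, $\Psi^{1/\kappa}$ is superadditive on disjoint sets. (Factors with $\delta_j=\infty$ increase with $F$ and do not affect this.) Let $F=Q_l\setminus Q_{l+1}$. Since $\prod_jw_j^{-1}=1$, H\"older's inequality also gives
\[
(|Q_l|/2)^\gamma\le|F|^\gamma\le\Psi(F)\,\|w_i^{-1}\|_{L^{\delta_i}(Q_l)}\le K|Q_l|^\gamma\,\Psi(F)/\Psi(Q_l).
\]
Hence $\Psi(Q_{l+1})^{1/\kappa}\le\big(1-(2^\gamma K)^{-1/\kappa}\big)\Psi(Q_l)^{1/\kappa}$. Iterate this $k$ times. The condition on the cube $[0,3)^n$ gives $\Psi(Q_0)\|w_i^{-1}\|_{L^{\delta_i}(E_i)}\le3^{n\gamma}K$, and \eqref{eq:decay} follows.

\medskip\noindent\textbf{Step 2:} \emph{The functions.} Let $K=c_1\eps^{-\kappa}$, where $c_1=2^{-\gamma}n^{-\kappa}$, so that $(2^\gamma K)^{-1/\kappa}=n\eps$. We shall take $c\le c_1$, so $K\ge1$. Put
\[
g=e_N,\qquad f=\varphi(K)\,|E_N|^{1/t_N-1}\one_{E_N},
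\]
so that $\int fg=\varphi(K)$. If $i=N$, let $f_j=e_j+\one_{E_N}$ for $j\le m$. If $i\le m$, let $f_j=e_j$ for $j\ne i$, and
\[
f_i=e_i+\beta\one_{Q_k},\qquad\beta=|Q_k|^{-1}\prod_{j\ne i,\ j\le N}|Q_k|^{1/t_j}.
\]
In both cases $f_j\ge e_j$ and $f\le\varphi(K)\prod_{j=1}^mf_j$.

\medskip\noindent\textbf{Step 3:} \emph{The weighted estimate.} If $[\vec w]>K$, then \eqref{eq:H} follows from the last inequality and H\"older's inequality. Suppose that $[\vec w]\le K$. By \eqref{eq:exponents} and H\"older's inequality,
\begin{gather*}
\|fw\|_{L^p}\le\varphi(K)\,|E_N|^{-\eps/\delta_N}\|w_N^{-1}\|_{L^{\delta_N}(E_N)},\\
|E_j|^{\eps/\delta_j}=\|e_j\|_{L^{r_j}}\le\|f_jw_j\|_{L^{p_j}}\|w_j^{-1}\|_{L^{\delta_j}(E_j)}\qquad(j\le m).
\end{gather*}
Since $\prod_{j=1}^N|E_j|^{-\eps/\delta_j}=2^{kn\eps\kappa}$, estimate \eqref{eq:decay} gives
\[
\|fw\|_{L^p}\le3^{n\gamma}K\varphi(K)\,(2/e)^{kn\eps\kappa}\prod_{j=1}^m\|f_jw_j\|_{L^{p_j}}.
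\]
Fix $k$ so large that the factor in front is at most $\varphi(1)$. Then \eqref{eq:H} holds for all $\vec w$.

\medskip\noindent\textbf{Step 4:} \emph{The maximal function.} We show that $\|M_{\vec t}(f_1,\dots,f_m,g)\|_{L^1}\le C$, independently of $k$ and $\eps$. Split each $f_j$ into its parts on $Q_k$ and on $[2,3)^n$, and expand. Note that $\sum_j1/t_j\ge1+\gamma/2$, so $\|M_{\vec t}(\one_R,\dots,\one_R)\|_{L^1}\le C|R|$ for every cube $R$. By the choice of $\beta$, this bounds by $C$ the term whose entries all live on the same cube.

In each of the other terms every entry has $L^{t_j}$ norm $1$, and only cubes that meet both $Q_k$ and $[2,3)^n$ contribute. Such a term is at most $C(1+|x|)^{-n(1+\gamma/2)}$, which is integrable. Taking $c=\min\{c_1,1/C\}$ completes the proof.
\end{proof}

\begin{Corollary}
Let $\vec r\preceq_\star\vec p$ and let $\varphi$ be unbounded. Then there is a family satisfying \eqref{eq:H} for which $\|fg\|_{L^\theta}\lesssim\|M_{\vec t(0)}(f_1,\dots,f_m,g)\|_{L^\theta}$ fails.
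\end{Corollary}

\begin{proof}
Collect the tuples of Theorem \ref{thm:sharp} for a sequence $\eps\to0$, and use that $M_{\vec t(0)}\le M_{\vec t(\eps)}$.
\end{proof}

\begin{Remark}
Let $\vec r=(1,\dots,1)\prec\vec p$ and $p\ge1$. For $t$ near $1$, the choice $\eps=(\max_j\delta_j)/t'$ gives $t_j\ge t$ for all $j$. So the constant $C\varphi(C(t')^\kappa)$ of Theorem \ref{thm:intro} is optimal too. In particular, a bound linear in the classical $A_2$ constant implies a $(t,t)$ sparse bound with constant $Ct'$, and in general nothing better. These examples are families of functions, or equivalently operators with no algebraic structure. We do not know whether the constant can be lowered for operators that are linear in each variable.
\end{Remark}

\end{document}
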